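\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dX}{\mathbb{X}}
\newcommand{\tls}{{\rm t}_{\textsc{ls}}}
\newcommand{\tmls}{{\rm t}_{\textsc{mls}}}
\newcommand{\trel}{{\rm t}_{\textsc{rel}}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cs}{c_\star}
\newcommand{\Js}{J_\star}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sign}{sign}
\title{Optimal regularity in the discrete log-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Salez and Youssef proved that any extremizer $f$ in the log-Sobolev inequality of a finite reversible Markov chain satisfies $\Lip(\log f)\le 14\log d$, where $1/d$ is the smallest positive transition probability. We show that extremizers obey a stronger estimate in which $d$ plays no role: the Harnack inequality $T\sqrt f\le \cs\sqrt f$, where $T$ is the transition matrix and $\cs\approx 4.7$ is a universal constant defined by a differential equation. This yields $\Lip(\log f)\le 2\log(\cs d)$, and we prove that $\cs$ cannot be lowered in either bound. We also obtain the sharp forms of the two applications given by Salez and Youssef. The largest possible ratio between the modified and the usual log-Sobolev constants is $\log d+\log\log d+O(1)$. A Bakry-\'Emery curvature $\kappa>0$ forces the log-Sobolev constant to be at least $\kappa/(\log d+3)$, and this is asymptotically attained.
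\end{abstract}

\section{Introduction}

The log-Sobolev inequality and its modified version are two of the main tools for studying how a Markov process reaches equilibrium \cite{DSC,BT,Ledoux}. They are equivalent for diffusions but not for Markov chains, and this paper measures the discrepancy precisely. We work with an irreducible transition matrix $T$ on a finite set $\dX$, reversible with respect to a probability measure $\pi$. The generator is $\LL:=T-\Id$, the semi-group is $P_t:=e^{t\LL}$, and $\EE$ stands for integration against $\pi$. The carr\'e du champ and the Dirichlet form are
\[
\Gamma(f,g)(x):=\frac12\sum_{y\in\dX}T(x,y)\big(f(y)-f(x)\big)\big(g(y)-g(x)\big),\qquad \E(f,g):=\EE[\Gamma(f,g)],
\]
abbreviated to $\Gamma f$ and $\E(f)$ when $g=f$. With $\Ent(f):=\EE[f\log f]-\EE[f]\log\EE[f]$, let $\tls$ and $\tmls$ be the best constants in
\begin{align}
\Ent(f)&\le \tls\,\E(\sqrt f),\label{LSI}\\
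\Ent(f)&\le \tmls\,\E(f,\log f),\label{MLSI}
\end{align}
where $f$ ranges over positive functions. An \emph{extremizer} is a positive function for which (\ref{LSI}) is an equality. The \emph{Bakry-\'Emery curvature} \cite{BE} is the largest $\kappa\in\dR$ such that
\begin{equation}\label{BE}
\Gamma P_tf\le e^{-2\kappa t}P_t\Gamma f\qquad\text{for all }t\ge0\text{ and }f\colon\dX\to\dR.
\end{equation}
Writing $\trel$ for the inverse spectral gap of $\LL$, one classically has (see \cite{BT,Salez})
\begin{equation}\label{classical}
1\le 2\trel\le 4\tmls\le\tls\qquad\text{and}\qquad \kappa\le 1/\trel\le 2.
\end{equation}

For diffusions, the chain rule gives $\tls=4\tmls$, as well as $\tls\le 2/\kappa$ in positive curvature \cite{BGL}. For Markov chains, the chain rule only holds up to an error governed by $\Lip(\log f)$, where $\Lip(h):=\max\{|h(x)-h(y)|\colon T(x,y)>0\}$. The natural scale for this error involves the sparsity parameter
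\[
d:=\max\{1/T(x,y)\colon T(x,y)>0\}.
\]
We assume that $d\ge2$, which only rules out deterministic chains on one or two points. Salez and Youssef \cite{SY} discovered that extremizers are automatically regular, and drew two consequences. Their three results read
\begin{equation}\label{SY}
\Lip(\log f)\le 14\log d,\qquad \tls\le 15\,\tmls\log d,\qquad \tls\le\frac{33\log d}{\kappa}\quad(\kappa>0).
\end{equation}
The second one had been obtained earlier with the constant $20$ by Salez, Tikhomirov and Youssef \cite{STY}. We know of no later improvement of (\ref{SY}).

How regular is an extremizer, exactly? Optimizing the argument of \cite{SY} gives the bound $\Lip(\log f)\le 2\log d+2\log\log d+O(1)$. For simple random walk on the complete graph of degree $d$, the function equal to $d^2$ at one vertex and to $1$ elsewhere is an extremizer \cite[Appendix]{DSC}, so it is tempting to guess that the optimal bound is $2\log d$. The truth lies strictly between the two. To state it, define for $0<|\sigma|<1$ and $j>0$
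\[
\Psi(\sigma,j):=\frac{\arcosh\left(1+\frac{j}{1-|\sigma|}\right)}{\arcosh\left(\frac1{1-|\sigma|}\right)},
\]
let $\Js\colon[-\frac12,1]\to[\frac12,\infty)$ be the absolutely continuous solution of
\begin{equation}\label{ODE}
\Js'(\sigma)=\Psi(\sigma,\Js(\sigma)),\qquad \Js(-1/2)=1/2,
\end{equation}
and set $\cs:=\Js(1)$. Lemma \ref{lm:ode} below shows that $\cs$ is well defined and that $2\le\cs\le3+2\sqrt2$. Numerical integration gives $\cs\approx4.7$, but we never use this value.

\begin{theorem}[Dimension-free Harnack inequality]\label{th:harnack}
Every extremizer $f$ satisfies
\[
T\sqrt f\le \cs\sqrt f\qquad\text{and}\qquad -(\cs-1)\,\tls\le\log\frac{f}{\EE[f]}\le\tls .
\]
In particular, $\Lip(\log f)\le 2\log d+2\log\cs$.
\end{theorem}

The first two estimates do not involve $d$. They control each edge in terms of its own transition probability, through $\sqrt{f(y)/f(x)}\le\cs/T(x,y)$, regardless of how small the other entries of $T$ are. The constant $\cs$ is not an artifact of the proof.

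\begin{theorem}[Optimality of $\cs$]\label{th:optimal}
For every $c<\cs$ and every large enough real number $d$, some chain with sparsity parameter $d$ has an extremizer $f$ with $\Lip(\log f)\ge 2\log d+2\log c$.
\end{theorem}

Thus, the supremum of $\Lip(\log f)$ over all extremizers of all chains with sparsity $d$ equals $2\log d+2\log\cs+o(1)$ as $d\to\infty$, and $\cs$ is the best constant in the Harnack inequality.

We next turn to the two other estimates in (\ref{SY}). Here even the optimal regularity of extremizers would lose a factor $2$. We use instead the observation that a resolvent brings the log-Lipschitz constant of \emph{any} positive function down to about $\log d$, at very little cost.

\begin{theorem}[Sharp comparison between LSI and MLSI]\label{th:LSMLS}
Every chain satisfies
\[
\tls\le(\log d+\log\log d+7)\,\tmls .
\]
Conversely, for all large $d$, some three-state chain has $\tls\ge(\log d+\log\log d-3)\,\tmls$.
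\end{theorem}

The same smoothing gives the discrete Bakry-\'Emery theorem with its optimal prefactor.

\begin{theorem}[Sharp curvature bound]\label{th:BE}
If $\kappa>0$, then
\[
\tls\le\frac{\log d+3}{\kappa}.
\]
Conversely, for every $\delta>0$, there are birth-and-death chains with $\kappa>0$ and arbitrarily large $d$ for which $\tls\ge4\tmls\ge(1-\delta)\frac{\log d}{\kappa}$.
\end{theorem}

\begin{remark}[Curvature and entropy decay]
Theorem \ref{th:BE} also identifies the best bound on the modified constant in terms of $\kappa$ and $d$, namely $\kappa\,\tmls\le(\frac14+o(1))\log d$. The factor $\log d$ is therefore unavoidable even for (\ref{MLSI}). For Ollivier's curvature, birth-and-death chains were used by M\"unch to disprove the Peres-Tetali conjecture \cite{Munch1} and the conjecture stated in \cite{SY}, see \cite{Munch2}.
\end{remark}

\begin{remark}[Reversibility]
As noted in \cite{SY}, the inequality (\ref{LSI}) depends on $T$ only through its additive reversibilization $\widehat T$. Theorem \ref{th:harnack} thus applies to every irreducible chain, with $T$ replaced by $\widehat T$ and $d$ by the sparsity of $\widehat T$.
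\end{remark}

Some finer questions remain open. We have not determined the additive constant in Theorem \ref{th:LSMLS}, nor the second-order term in Theorem \ref{th:BE}. Also, our examples are weighted chains, and the constants might be smaller for simple random walks on graphs.

\section{Proofs}

\subsection{Proof of Theorem \ref{th:harnack}}

We begin with the differential equation (\ref{ODE}). Let $A(x):=\arcosh(1+x)$ for $x\ge0$.

\begin{lemma}[The constant $\cs$]\label{lm:ode}
The function $\Psi$ is increasing in $j$, and
\begin{equation}\label{psi}
1\wedge\sqrt{j/|\sigma|}\le\Psi(\sigma,j)\le1\vee\sqrt{j/|\sigma|},\qquad\qquad \partial_j\Psi(\sigma,j)\le|\sigma|^{-1/2}\quad\text{for }j\ge\tfrac12 .
\end{equation}
Equation (\ref{ODE}) has a unique solution. It satisfies $\Js'\ge1$, and $2\le\cs\le3+2\sqrt2$.
\end{lemma}

\begin{proof}
The function $A$ increases, while $A(x)/\sqrt x$ decreases because $(\cosh y-1)/y^2$ increases on $(0,\infty)$. Since $\Psi(\sigma,j)=A\big(\frac j{1-|\sigma|}\big)/A\big(\frac{|\sigma|}{1-|\sigma|}\big)$, we see that $\Psi$ increases and $\Psi/\sqrt j$ decreases in $j$, with $\Psi=1$ at $j=|\sigma|$. This gives the two-sided bound, and also $\partial_j\Psi\le\Psi/(2j)$, whence (\ref{psi}). As $|\sigma|^{-1/2}$ is integrable, Picard iteration among continuous functions bounded below by $\frac12$ yields existence and uniqueness.

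On $[-\frac12,\frac12]$ we have $\Js\ge|\sigma|$, hence $\Js'\ge1$ and $\Js(\frac12)\ge\frac32$. So $\Js\ge|\sigma|$ on the whole interval, and $1\le\Js'\le\sqrt{\Js/|\sigma|}$. Integration gives $\cs\ge2$ and $\sqrt{\cs}\le1+\sqrt2$.
\end{proof}

Like \cite{SY}, we rely on the Euler-Lagrange equation. The following statement goes back to Rothaus \cite{Rothaus}; see \cite[Theorem 2.2.3]{SC} for finite chains.

\begin{lemma}[Euler-Lagrange equation]\label{lm:EL}
If $\tls>2\trel$, then a non-constant extremizer exists. If $f$ is an extremizer with $\EE[f]=1$, then $g:=\sqrt f$ satisfies
\begin{equation}\label{EL}
Tg=\left(1-\frac{\log f}{\tls}\right)g .
\end{equation}
\end{lemma}

The new idea is to test both (\ref{EL}) and (\ref{LSI}) against all powers of $f$, including negative ones. As in Herbst's argument \cite{Ledoux}, this produces a differential inequality for a log-Laplace transform. Fix a non-constant extremizer $f=g^2$ with $\EE[f]=1$. For $\lambda\in\dR$, put $\Lambda(\lambda):=\log\EE[f^\lambda]$ and
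\[
I(\lambda):=\frac{\lambda\Lambda'(\lambda)-\Lambda(\lambda)}{\tls},\qquad J(\lambda):=\frac{(\lambda-1)\Lambda'(\lambda)-\Lambda(\lambda)}{\tls}.
\]
Up to the factor $\tls$, these are the relative entropies of the probability measure $f^\lambda\pi/\EE[f^\lambda]$ with respect to $\pi$ and to $f\pi$. Note that $\Lambda''>0$, $I(0)=J(1)=0$, and
\begin{equation}\label{derivatives}
I'=\frac{\lambda\Lambda''}{\tls},\qquad J'=\frac{(\lambda-1)\Lambda''}{\tls},\qquad J-I=-\frac{\Lambda'}{\tls}.
\end{equation}

\begin{lemma}[Entropies of the tilted measures]\label{lm:tilt}
We have $I<1$ on $\dR$ and $I(\frac12)=J(\frac12)\le\frac12$. Moreover, for all $\lambda\le\frac12$ with $\lambda\ne0$,
\[
\frac{1-\lambda}{|\lambda|}\le\Psi\big(I(\lambda),J(\lambda)\big).
\]
\end{lemma}

\begin{proof}
For $(x,y)\in\dX^2$, define
\[
m(x,y):=\frac{\pi(x)T(x,y)g(x)^\lambda g(y)^\lambda}{\EE[f^\lambda]},\qquad\Delta(x,y):=\log\frac{g(y)}{g(x)} .
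\]
Since $m$ is symmetric and $\Delta$ is antisymmetric, summing over $\dX^2$ gives
\begin{align}
\sum m\cosh(\lambda\Delta)&=\sum m\,e^{-\lambda\Delta}=1,\label{m1}\\
\sum m\cosh((1-\lambda)\Delta)&=\sum m\,e^{(1-\lambda)\Delta}=\frac{\EE[f^\lambda\,Tg/g]}{\EE[f^\lambda]}=1+J-I,\label{m2}\\
\sum m&=1-\frac{\E(g^\lambda)}{\EE[f^\lambda]}\le1-I.\label{m3}
\end{align}
Here (\ref{m2}) uses (\ref{EL}), and (\ref{m3}) is (\ref{LSI}) applied to $f^\lambda$. In particular, $I<1$. Comparing (\ref{m1}) and (\ref{m2}) at $\lambda=\frac12$ shows that $I(\frac12)=J(\frac12)$. By (\ref{derivatives}), $I+J$ increases on $[\frac12,1]$, so $2I(\frac12)\le I(1)<1$.

Now let $\lambda\le\frac12$ be non-zero, so that $k:=(1-\lambda)/|\lambda|\ge1$, and consider
\[
G(x):=\cosh(kA(x))-1-x,\qquad x\ge0.
\]
We have $G(0)=0$ and $G'(x)=k\sinh(kA(x))/\sinh(A(x))-1$, which is non-negative and non-decreasing. So $G$ is convex and non-decreasing. With $\xi:=\cosh(\lambda\Delta)-1$, the relations (\ref{m1})--(\ref{m3}) give
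\[
\sum m\,\xi\ge I\qquad\text{and}\qquad\sum m\,G(\xi)=J-I .
\]
By (\ref{m3}), the weights $m/(1-I)$ have total mass at most $1$. Placing the missing mass at $\xi=0$ and applying Jensen's inequality, we get $G\big(\frac I{1-I}\big)\le\frac{J-I}{1-I}$. This says that $kA\big(\frac I{1-I}\big)\le A\big(\frac J{1-I}\big)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:harnack}]
We may assume that $f$ is as above. Change variables by setting $\sigma:=-\sign(\lambda)I(\lambda)$. As $\lambda$ decreases from $\frac12$ to $-\infty$, the variable $\sigma$ increases continuously from $\sigma_0:=-I(\frac12)\ge-\frac12$, and it stays below $1$. By (\ref{derivatives}) and Lemma \ref{lm:tilt},
\[
\frac{dJ}{d\sigma}=\frac{1-\lambda}{|\lambda|}\le\Psi(\sigma,J)\qquad(\sigma\ne0),
\]
and the initial value of $J$ is at most $\frac12\le\Js(\sigma_0)$. Wherever $J>\Js$, the bound (\ref{psi}) gives $\frac{d}{d\sigma}(J-\Js)\le|\sigma|^{-1/2}(J-\Js)$. Gr\"onwall's lemma therefore ensures that $J\le\Js(\sigma)$ throughout. For $\lambda<0$ we have $\sigma=I$, so
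\[
-\frac{\Lambda'(\lambda)}{\tls}=J-I\le\Js(\sigma)-\sigma\le\cs-1,
\]
because $\Js'\ge1$. Letting $\lambda\to-\infty$ yields $\min\log f\ge-(\cs-1)\tls$. By (\ref{EL}), this is equivalent to $Tg\le\cs g$. The bound $\log f\le\tls$ follows from (\ref{EL}) and $Tg\ge0$. Finally, $T(x,y)g(y)\le Tg(x)\le\cs g(x)$ for all $x,y$, so $\Lip(\log g)\le\log(\cs d)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:optimal}}

We will repeatedly use the following classical inequality (see, e.g., \cite{DV}).

\begin{lemma}[Ground-state inequality]\label{lm:hardy}
For any $\psi\colon\dX\to(0,\infty)$ and $h\colon\dX\to\dR$,
\[
\EE\left[h^2\,\frac{-\LL\psi}{\psi}\right]\le\E(h).
\]
\end{lemma}

\begin{proof}
The left-hand side is $\E(h^2/\psi,\psi)$, and expanding the squares shows that
\[
\E(h)-\E(h^2/\psi,\psi)=\frac12\sum_{x,y}\pi(x)T(x,y)\psi(x)\psi(y)\left(\frac{h(y)}{\psi(y)}-\frac{h(x)}{\psi(x)}\right)^2.\qedhere
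\]
\end{proof}

Our example is a long path on which the inequalities of Lemma \ref{lm:tilt} are nearly tight, closed into a cycle by two extra states $z$ and $w$. The extremizer will concentrate on $z$, and will be steepest along the edge $\{w,z\}$.

Fix $c\in(\frac32,\cs)$ and $\theta\in(0,\frac18)$. The value of $\theta$ will be chosen in the proof of Lemma \ref{lm:decay}, in terms of $c$ only. All asymptotics refer to a real parameter $n\to\infty$, and implicit constants may depend on $c$ and $\theta$. On the interval $\Sigma:=[\theta-\frac12,1-2\theta]$, define
\[
\alpha(\sigma):=\arcosh\frac1{1-\theta-|\sigma|}.
\]
This function is Lipschitz and bounded away from $0$. Set $\sigma_0:=0$, and let $\sigma_{k+1}:=\sigma_k+2\alpha(\sigma_k)/n$ and $\sigma_{-k-1}:=-\sigma_{k+1}$ for $k\ge0$, for as long as $\sigma_k\in\Sigma$. The indices $k$ with $\sigma_k\in\Sigma$ form a path $\{a,\ldots,b\}$ containing $0$. We write $\alpha_k:=\alpha(\sigma_k)$ and take $\dX:=\{a,\ldots,b\}\cup\{z,w\}$.

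From a site $k$ of the path, the chain moves to an adjacent site of the path with probability $e^{\alpha_k}/(2\cosh\alpha_k)$ if that site is closer to $0$, and $e^{-\alpha_k}/(2\cosh\alpha_k)$ if it is farther. We define $\pi$ by detailed balance along the path, together with
\[
\pi(z):=e^{-n},\qquad\pi(w):=e^{-(1-\theta)n},\qquad\pi(\dX)=1.
\]
For $k\ge0$, a telescoping product gives $\pi(k)/\pi(0)=e^{-n\sigma_k+\alpha_0-\alpha_k}\cosh\alpha_k/\cosh\alpha_0$, and the negative side is symmetric. Hence $\pi(k)\asymp e^{-n|\sigma_k|}$. With $\varepsilon:=e^{-cn/2}$, we then set
\[
T(w,z):=\varepsilon,\qquad T(w,b):=1-\varepsilon,\qquad T(z,w):=\varepsilon e^{\theta n},\qquad T(z,a):=1-\varepsilon e^{\theta n}.
\]
Detailed balance holds on $\{w,z\}$, and it prescribes $T(a,z)\asymp e^{-(1/2+\theta)n}$ and $T(b,w)\asymp e^{-\theta n}$. The remaining mass at $a$, $0$ and $b$ is of order $1$ and is put on the diagonal. The chain is reversible, and $d=1/\varepsilon$ for large $n$.

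Let $U:=\frac1n\log\frac1\pi$, and let $W:=-\LL\psi/\psi$ with $\psi:=\pi^{-1/2}$. Explicitly,
\[
W(x)=1-\sum_{y\in\dX}\sqrt{T(x,y)T(y,x)}.
\]
At a site $k$, each adjacent edge of the path contributes $1/(2\cosh\alpha_k)+O(1/n)$ to this sum. The loop at $k\in\{a,b\}$ contributes at most $1/(2\cosh\alpha_k)$, and the three edges touching $z$ or $w$ contribute exponentially little. Since $1/\cosh\alpha_k=1-\theta-|\sigma_k|$, we obtain for large $n$
\begin{equation}\label{W}
W\ge U+\theta/2\quad\text{on }\dX\setminus\{0,z\},\qquad\qquad W(z)=1-O(e^{-n/4}).
\end{equation}
Lemma \ref{lm:hardy} applied to $h-h(0)$ now gives $\trel\le2/\theta$, while (\ref{LSI}) applied to $\mathbf 1_{\{z\}}$ gives $\tls\ge n$. By Lemma \ref{lm:EL}, there is a non-constant extremizer $f=g^2$ with $\EE[f]=1$. Put $V:=-(\log f)/\tls$. Then $\LL g=Vg$, and $V\le\cs-1$ by Theorem \ref{th:harnack}.

\begin{lemma}[Localization]\label{lm:local}
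We have $\tls=n+o(1)$, $\log f(z)=n+o(1)$, and $V\ge2\theta-o(1)$ uniformly on $\dX\setminus\{z\}$.
\end{lemma}

\begin{proof}
Write (\ref{EL}) as $-\LL g=q(g-1)$, where $q:=\frac{g\log f}{\tls(g-1)}$, with $q:=2/\tls$ when $g=1$. Since $0<\frac{g\log g}{g-1}\le1+\log_+g$ and $f\le1/\pi$, we have
\[
0<q\le\frac{2+\log_+f}{\tls}\le U+\frac2n .
\]
Moreover, $\EE[q(g-1)]=-\EE[\LL g]=0$. Together with Lemma \ref{lm:hardy}, this gives
\[
\EE\big[W(g-g(0))^2\big]\le\E(g)=\EE\big[q(g-1)^2\big]\le\EE\big[q(g-g(0))^2\big].
\]
By (\ref{W}), $W>q$ outside $\{0,z\}$. As $g$ is not constant, we must have $q(z)\ge W(z)=1-O(e^{-n/4})$. The upper bound on $q$ first yields $\log f(z)\ge n-3$, and then
\[
n\ge\log f(z)=\tls\,q(z)\left(1-\frac1{g(z)}\right)\ge\tls\big(1-O(e^{-n/4})\big)\ge n-O(ne^{-n/4}).
\]
This proves the first two claims. It also shows that $\pi(z)f(z)=1-O(ne^{-n/4})$, so that $f(0)=O(ne^{-n/4})$.

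Now let $\gamma:=ne^{-\theta n}$ and $h:=(g-\gamma)_+\mathbf 1_{\dX\setminus\{z\}}$. Then $h(z)=0$, and $h(0)=0$ because $\theta<\frac18$. Note also that $T(x,z)g(z)=O(e^{-\theta n})$ for all $x\neq z$. At any $x$ where $h(x)>0$, we have $g\log f=h\log f+2\gamma\log g$ and $\log g\le\log\gamma+h/\gamma$, so
\[
-\LL h\le-\LL g+T(x,z)g(z)\le\frac{h(\log f+2)}{\tls}+\frac{2\gamma\log\gamma}{\tls}+O(e^{-\theta n})\le\left(U+\frac2n\right)h .
\]
The last step uses $2\gamma\log\gamma/\tls\sim-2\theta ne^{-\theta n}$. Hence $\EE[Wh^2]\le\E(h)\le\EE[(U+2/n)h^2]$, and (\ref{W}) forces $h=0$. So $g\le\gamma$ outside $z$, which is the third claim.
\end{proof}

Since $\cs g(w)\ge Tg(w)\ge\varepsilon g(z)$, Lemma \ref{lm:local} implies
\begin{equation}\label{Vw}
V(w)\le c-1+o(1).
\end{equation}
We next show that $g$ is much smaller at $b$ than at $w$. This is where $\cs$ enters.

\begin{lemma}[Decay along the path]\label{lm:decay}
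If $\theta$ is small enough, then $g(b)=o(g(w))$.
\end{lemma}

\begin{proof}
Suppose instead that $g(w)=O(g(b))$ along some sequence $n\to\infty$. Then (\ref{Vw}) gives $V(b)\le c-1+o(1)$. In the equation $\LL g(b)=V(b)g(b)\ge\theta g(b)$, the edge $\{b,w\}$ contributes $o(g(b))$, so $g(b-1)\ge g(b)$. Since $\LL g\ge0$ on the path, induction shows that $g$ is non-increasing on $\{a,\ldots,b\}$. With Theorem \ref{th:harnack}, we deduce that the ratios $r_k:=g(k-1)/g(k)$, $a<k\le b$, all lie in a fixed interval $[1,C]$.

View $V$ as a function on $\Sigma$ by interpolating the points $(\sigma_k,V(k))$ linearly and extending by constants. Its slope on $(\sigma_{k-1},\sigma_k)$ is $(1+o(1))(\log r_k)/\alpha_k$, which is bounded. After extraction, it converges uniformly to a function $V_\infty\ge2\theta$ with $V_\infty(1-2\theta)\le c-1$.

Fix an interior point $\sigma\ne0$ of $\Sigma$. Write $\alpha=\alpha(\sigma)$ and $\hat\alpha:=\sign(\sigma)\alpha$, and define $\beta>\alpha$ by $\cosh\beta=(1+V_\infty(\sigma))\cosh\alpha$. For any indices $k=k(n)$ with $\sigma_k\to\sigma$, the equation $Tg(k)=(1+V(k))g(k)$ reads
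\[
r_k=F(r_{k+1})+o(1),\qquad\text{where}\qquad F(r):=2e^{-\hat\alpha}\cosh\beta-\frac{e^{-2\hat\alpha}}{r}.
\]
The map $F$ is increasing and bounded on $[1,\infty)$, it satisfies $F(1)>1$, and its only fixed point there is $e^{\beta-\hat\alpha}$. Its iterates therefore converge to this point, uniformly on $[1,C]$. For each fixed $i$, we have $r_k=F^{\circ i}(r_{k+i})+o(1)$, and it follows that $r_k\to e^{\beta-\hat\alpha}$. By dominated convergence, $V_\infty'=\beta/\alpha-\sign(\sigma)$ almost everywhere. In terms of $J_\theta(\sigma):=V_\infty(\sigma)+\theta+|\sigma|$, we have shown that
\begin{equation}\label{Jtheta}
J_\theta'=\Psi(\theta+|\sigma|,J_\theta),\qquad J_\theta(\theta-\tfrac12)\ge\tfrac12,\qquad J_\theta(1-2\theta)\le c .
\end{equation}
On the other hand, (\ref{psi}) and Gr\"onwall's lemma applied to $(\Js-J_\theta)_+$ give
\[
\Js(1-2\theta)-J_\theta(1-2\theta)\le e^4\left(\Js(\theta-\tfrac12)-\tfrac12+\int_\Sigma\big|\Psi(\sigma,\Js(\sigma))-\Psi(\theta+|\sigma|,\Js(\sigma))\big|\,d\sigma\right).
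\]
The right-hand side depends only on $\theta$. It vanishes as $\theta\to0$, since the integrand tends to $0$ pointwise and is at most $3|\sigma|^{-1/2}$. As $\Js(1-2\theta)\to\cs>c$, this contradicts (\ref{Jtheta}) once $\theta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:optimal}]
By Lemma \ref{lm:decay}, the equation (\ref{EL}) at $w$ becomes
\[
\frac{\varepsilon g(z)}{g(w)}=1+V(w)+o(1).
\]
Since $0\le V(w)\le\cs-1$, we get $g(w)\asymp\varepsilon g(z)\asymp e^{-(c-1)n/2}$, that is, $V(w)\to c-1$. Consequently, $g(z)/g(w)=(c+o(1))d$. This concludes the proof, because $d=e^{cn/2}$ takes all large values and $c$ can be taken arbitrarily close to $\cs$.
\end{proof}

\subsection{Proof of Theorem \ref{th:LSMLS}}

The strategy of replacing a function by a regular one is due to Tikhomirov and Youssef \cite{TY}, and was refined in \cite{STY}. Those works use a log-Lipschitz envelope, which costs a constant factor. We use the resolvent instead. For $s>0$, let
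\[
R:=(\Id-s\LL)^{-1}=\int_0^\infty e^{-r}P_{sr}\,dr,\qquad\ell:=\log d+\log\left(1+\frac1s\right).
\]
Note that $R$ is a $\pi$-reversible Markov operator which commutes with $T$.

\begin{lemma}[Resolvent smoothing]\label{lm:resolvent}
Let $f\colon\dX\to(0,\infty)$ and $u:=Rf$. Then
\begin{align}
\Lip(\log P_tu)&\le\ell\qquad\text{for all }t\ge0,\label{R1}\\
\Ent(f)&\le\Ent(u)+s\,\E(u,\log u)+s\,\E(\sqrt f),\label{R2}\\
\E(\sqrt u)&\le(1+2s)\,\E(\sqrt f).\label{R3}
\end{align}
\end{lemma}

\begin{proof}
From $(1+s)u-sTu=f\ge0$ we get $Tu\le(1+1/s)u$. Applying $P_t$ shows that $P_tu$ satisfies the same inequality, and (\ref{R1}) follows.

Since $f=u-s\LL u$, we have $\EE[f]=\EE[u]$ and $\EE[f\log u]=\EE[u\log u]+s\,\E(u,\log u)$. To obtain (\ref{R2}), it remains to note that, by Lemma \ref{lm:hardy},
\[
\EE\left[f\log\frac fu\right]\le\EE\left[f\left(\frac fu-1\right)\right]=s\,\EE\left[f\,\frac{-\LL u}{u}\right]\le s\,\E(\sqrt f).
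\]

Finally, with $g:=\sqrt f$, Jensen's inequality gives $\sqrt u\ge Rg\ge0$. Hence
\[
\E(\sqrt u)=\EE[u]-\EE[\sqrt u\;T\sqrt u]\le\EE\big[g\,(\Id-R^2T)g\big].
\]
On an eigenspace of $-\LL$ with eigenvalue $\lambda\ge0$, the operator $\Id-R^2T$ acts as multiplication by $1-\frac{1-\lambda}{(1+s\lambda)^2}\le(1+2s)\lambda$. This proves (\ref{R3}).
\end{proof}

We combine this with two approximate chain rules. The first is \cite[Lemma 1]{STY}, and the second is a slightly sharper form of a bound of Pedrotti and Salez \cite{PS} used in \cite{SY}.

\begin{lemma}[Approximate chain rules]\label{lm:chain}
If $u\colon\dX\to(0,\infty)$ satisfies $\Lip(\log u)\le\ell$, then
\[
\E(u,\log u)\le\ell\coth(\ell/4)\,\E(\sqrt u),\qquad\EE[u\,\Gamma\log u]\le\tfrac\ell2\coth(\ell/2)\,\E(u,\log u).
\]
\end{lemma}

\begin{proof}
For distinct $x,y>0$, write $\Theta(x,y):=(y-x)\log(y/x)$ and $r:=|\log(y/x)|$. Then
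\[
\Theta(x,y)=r\coth(r/4)\,(\sqrt y-\sqrt x)^2,\qquad\frac{x+y}2\,r^2=\frac r2\coth(r/2)\,\Theta(x,y).
\]
Both prefactors increase with $r$. Sum over the edges, using reversibility.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:LSMLS}]
Apply (\ref{MLSI}) to $u$ in (\ref{R2}), and then use Lemma \ref{lm:chain} with (\ref{R1}) and (\ref{R3}). This gives $\tls\le(\tmls+s)(1+2s)\ell\coth(\ell/4)+s$. Since $\tmls\ge\frac14$,
\[
\frac{\tls}{\tmls}\le(1+4s)(1+2s)\,\ell\coth(\ell/4)+4s .
\]
Put $L:=\log d\ge\log2$ and choose $s$ so that $1+1/s=e^4L$. Then $1/s\ge53L\ge36$ and $\ell=L+\log L+4\ge4$. Therefore
\[
\ell\coth(\ell/4)=\ell+\frac{2\ell}{e^{\ell/2}-1}\le L+\log L+5.3\le9L .
\]
As $(1+4s)(1+2s)\le1+7s$, we conclude that $\tls/\tmls\le L+\log L+5.3+\frac{63}{53}+\frac19$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:LSMLS}]
On $\{0,1,2\}$, let $T(0,1)=T(1,2)=T(2,2)=1/d$ and $T(0,0)=T(1,0)=T(2,1)=1-1/d$. Then $\pi$ is proportional to $((d-1)^2,d-1,1)$. Set
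\[
L:=\log d,\qquad H:=\log\frac1{\pi(2)}=\log(d^2-d+1),\qquad\omega:=\frac{H}{\log(dL/10)},
\]
and note that $\omega\to2$ as $d\to\infty$. Testing (\ref{LSI}) on $\mathbf 1_{\{2\}}$ gives $\tls\ge H/(1-1/d)$. It thus suffices to prove that $\tmls\le\omega/(1-1/d)$ for large $d$, that is,
\begin{equation}\label{three}
\Ent(f)\le\omega\big[\pi(1)\,\Theta(f(0),f(1))+\pi(2)\,\Theta(f(1),f(2))\big]\qquad\text{for all }f>0 .
\end{equation}
Normalize $f$ so that its conditional mean on $\{0,1\}$ is $1$, and write $x:=f(1)$, $y:=f(2)$ and $\bar f:=(1,1,y)$. The difference $\Ent(f)-\Ent(\bar f)$ is $\pi(\{0,1\})$ times the conditional entropy of $f$ on $\{0,1\}$. By Jensen's inequality, that entropy is at most the conditional covariance of $f$ and $\log f$, so
\[
\Ent(f)-\Ent(\bar f)\le\frac{\pi(0)\pi(1)}{\pi(0)+\pi(1)}\,\Theta(f(0),x)\le\pi(1)\,\Theta(f(0),x).
\]
Since $\Theta(f(0),x)\ge\Theta(1,x)$ and $(\omega-1)(d-1)\ge0.9d$, the claim (\ref{three}) reduces to
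\begin{equation}\label{three2}
\frac{\Ent(\bar f)}{\pi(2)}\le0.9\,d\,\Theta(1,x)+\omega\,\Theta(x,y).
\end{equation}
Using $\log t\le t-1$ at $t=x$ and $t=y/x$, we see that the left-hand side is at most
\[
y\log y-y+1\le\Theta(x,y)+(y-1)\log x .
\]
Let $r:=y/x$. We distinguish three cases.

\emph{Case $x\le2$.} If $|\log r|\ge2|\log x|$, then $(y-1)\log x\le\frac12\Theta(x,y)+\Theta(1,x)$. Otherwise, $y$ lies between $x^{-1}$ and $x^3$, so $(y-1)\log x\le(x^3-1)\log x\le7\,\Theta(1,x)$.

\emph{Case $x>2$ and $r\le d/4$.} Here $(y-1)\log x\le\frac d4x\log x\le\frac d2\Theta(1,x)$.

\emph{Case $x>2$ and $r>d/4$.} Here $\EE[\bar f]\ge1\vee\pi(2)y$, so the left-hand side of (\ref{three2}) is at most $y\,(\log y\wedge H)$. The right-hand side is at least $y$ times
\[
Q:=\frac{0.45\,d\log x}{r}+\omega\left(1-\frac1r\right)\log r .
\]
If $\log x\le L/2$, then $\log y\le1.6\log r\le Q$ for large $d$. If $\log x>L/2$, then
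\[
Q\ge\omega\left(\frac{dL}{10r}+\log r-1\right)\ge\omega\log\frac{dL}{10}=H .
\]
So (\ref{three2}) holds in all cases, and $\tls/\tmls\ge\log(dL/10)\ge L+\log L-3$.
\end{proof}

\subsection{Proof of Theorem \ref{th:BE}}

For the upper bound, we run the semi-group argument of \cite{SY} from $u=Rf$ rather than from an extremizer. The resolvent gains a factor $1/(1+2\kappa s)$, which pays exactly for the middle term in (\ref{R2}).

\begin{proof}[Proof of the upper bound]
Fix $f>0$. As in \cite[Lemma 4]{SY}, reversibility and the Cauchy-Schwarz inequality give, for every $h$,
\[
\E(f,h)=2\,\EE\big[\sqrt f\,\Gamma(\sqrt f,h)\big]\le2\sqrt{\E(\sqrt f)\,\EE[f\,\Gamma h]}.
\]
Replacing $h$ with $P_th$ and using (\ref{BE}), we obtain
\[
\E(P_tf,h)\le2e^{-\kappa t}\sqrt{\E(\sqrt f)\,\EE[(P_tf)\,\Gamma h]}.
\]
Now let $u_t:=P_tRf=\int_0^\infty e^{-r}P_{t+sr}f\,dr$. Averaging the last bound and applying Cauchy-Schwarz in the variable $r$ yields
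\[
\E(u_t,h)^2\le\frac{4e^{-2\kappa t}}{1+2\kappa s}\,\E(\sqrt f)\,\EE[u_t\,\Gamma h].
\]
Take $h=\log u_t$. By (\ref{R1}) and Lemma \ref{lm:chain},
\[
\E(u_t,\log u_t)\le\frac{2\ell\coth(\ell/2)}{1+2\kappa s}\,e^{-2\kappa t}\,\E(\sqrt f).
\]
Since $\Ent(u_0)=\int_0^\infty\E(u_t,\log u_t)\,dt$, inserting this into (\ref{R2}) gives
\[
\tls\le\frac{2\ell\coth(\ell/2)}{1+2\kappa s}\left(\frac1{2\kappa}+s\right)+s=\frac{\ell\coth(\ell/2)}{\kappa}+s .
\]
Choose $s=\frac13$, so that $\ell=\log(4d)\ge\log8$. As $\kappa\le2$, we conclude that
\[
\kappa\,\tls\le\ell+\frac{2\ell}{e^\ell-1}+\frac23\le\log d+\log4+\frac{2\log8}7+\frac23\le\log d+3.\qedhere
\]
\end{proof}

For the lower bound, we let a Poisson-like stretch accumulate a large entropy, and then cross over quickly to a diffusive regime where entropy is dissipated slowly. Fix $\theta\in(0,\frac12)$ and define, for $x\in[0,\theta]$,
\[
M(x):=e^{x/\theta^2},\qquad S(x):=e^{-2x}M(x)^2\ge M(x).
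\]
Let $n$ be a large integer, $N:=n+\lfloor\theta n\rfloor$ and $x_k:=(k-n)/n$. Consider the birth-and-death generator on $\{0,\ldots,N\}$ with birth rates $a_k$ and death rates $b_k$ given by
\[
(a_k,b_k):=\begin{cases}(e^{-n},\,k)&\text{if }k\le n,\\[2pt]
\left(e^{-n}+\frac n2(S-M)(x_k),\ \frac n2(S+M)(x_k)\right)&\text{if }k\ge n,\end{cases}
\]
except that $a_N:=0$. Dividing all rates by $2\max_k(a_k+b_k)\asymp n$ produces a generator of the form $T-\Id$, with $\log d\sim n$. This rescaling does not affect the product $\kappa\,\tmls$, so we work with the original rates.

\begin{lemma}[Curvature of the example]\label{lm:curv}
For large $n$, this generator has $\kappa\ge\frac12$.
\end{lemma}

\begin{proof}
Recall that (\ref{BE}) is equivalent to $\Gamma_2f\ge\kappa\Gamma f$ for all $f$, where $\Gamma_2f:=\frac12\LL\Gamma f-\Gamma(f,\LL f)$; see \cite{BE,BGL}. With $D_k:=f(k)-f(k-1)$, we have $2\Gamma f(k)=b_kD_k^2+a_kD_{k+1}^2$ and $\LL f(k)=a_kD_{k+1}-b_kD_k$. Expanding, we find
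\begin{align*}
(4\Gamma_2f-2\Gamma f)(k)={}&a_ka_{k+1}(D_{k+2}-D_{k+1})^2+b_kb_{k-1}(D_k-D_{k-1})^2\\
&+b_kX_kD_k^2+a_kY_kD_{k+1}^2+2a_kb_k(D_{k+1}-D_k)^2,
\end{align*}
where terms with a vanishing rate are omitted, and
\[
X_k:=(b_k-b_{k-1})-3(a_k-a_{k-1})-1,\qquad Y_k:=3(b_{k+1}-b_k)-(a_{k+1}-a_k)-1 .
\]
It suffices to show that the second line is a non-negative quadratic form in $(D_k,D_{k+1})$. For $k\le n$, this holds because $X_k=0$ and $Y_k\ge0$. For $k=N$, it holds because $a_N=0$ and $X_N\ge3a_{N-1}-1>0$.

Let $n<k<N$. Setting $a_N$ to $0$ only increased $Y_{N-1}$, so we may compute as if $a_N$ were given by the general formula. Then
\[
X_k=(2M'-S'-1)(x_k)+O(1/n),\qquad Y_k=(2M'+S'-1)(x_k)+O(1/n).
\]
Since $2SM'-MS'=2MS$, it follows that
\[
b_kX_k+a_kY_k=n\,\big(S(2M-1)\big)(x_k)+O(1)\ge n-O(1).
\]
The coefficient of $D_{k+1}^2$ in our form is $a_k(Y_k+2b_k)>0$. Its determinant is $a_kb_k[X_kY_k+2(b_kX_k+a_kY_k)]$, which is positive for large $n$.
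\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\mu$ be the probability measure on $\{0,\ldots,N\}$ proportional to $e^{k/\sqrt n}$, and let $f:=\mu/\pi$. All but $O(e^{-n^{1/4}})$ of the mass of $\mu$ lies within distance $n^{3/4}$ of $N$. Since $a_{k-1}\le b_k$ for all $k\ge1$, we have $\pi(k)\le\pi(n)\le e^{-n^2}$ for $k\ge n$. Hence
\[
\Ent(f)\ge n^2\mu(\{n,\ldots,N\})-\log(N+1)=(1-o(1))\,n^2 .
\]
On the other hand, detailed balance gives
\[
\E(f,\log f)=\sum_{k=1}^N\mu(k)\,\Theta\big(a_{k-1}e^{-1/\sqrt n},\,b_k\big),
\]
and each value of $\Theta$ in this sum is $O(n^2)$. Only the sites near $N$ therefore matter. With $\rho:=M(\theta)/S(\theta)=e^{2\theta-1/\theta}$, we obtain
\[
\frac{\E(f,\log f)}n\xrightarrow[n\to\infty]{}M(\theta)\log\frac{1+\rho}{1-\rho}=\frac{e^{2\theta}}\rho\log\frac{1+\rho}{1-\rho}.
\]
The right-hand side tends to $2$ as $\theta\to0$. Taking $\theta$ small and then $n$ large, we deduce from Lemma \ref{lm:curv} and $\log d\sim n$ that $4\kappa\,\tmls\ge(1-\delta)\log d$. Together with (\ref{classical}), this completes the proof.
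\end{proof}

\end{document}
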